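\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tl}{\tilde\ell}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Double diffractive light meson production and the complete
non-forward BFKL Pomeron at $e^+e^-$ colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this Letter the BFKL amplitude for $\gamma^*\gamma^*\to V_1V_2$, where
$V_i=\rho,\omega,\phi$ are longitudinally polarized, is obtained at leading
logarithm and leading twist for arbitrary momentum transfer, photon
virtualities and photon polarizations. We prove that the Gegenbauer component
$j$ of the meson distribution amplitude couples only to the conformal spins
$|n|\le j+2$, and that every coupling is a finite combination of derivatives of
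one conical function. The amplitude, with no conformal spin neglected, is then
a finite sum of one-dimensional integrals. For real photons and asymptotic
distribution amplitudes the spins $n=\pm2$ dominate at low rapidity, and the
BFKL cross section stays below the two-gluon one over a sizeable range of
energies. The cross section for $e^+e^-\to e^+e^-V_1V_2$ is given for tagged and
antitagged leptons.
\end{abstract}

Among the proposed tests of the BFKL Pomeron \cite{BFKL,Lipatov}, the reaction
$\gamma\gamma\to V_1V_2$ has two advantages. No hadron is present in the initial
state, and the hard scale can be the meson mass, the photon virtuality $Q^2$ or
the momentum transfer $t$. It was first calculated with two-gluon exchange
\cite{GPS}, and double $J/\Psi$ production was later studied with a numerical
solution of a modified BFKL equation \cite{KM}. Gon\c{c}alves and Sauter
\cite{GS1,GS2} applied the non-forward BFKL solution to all pairs of vector
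mesons and derived the $e^+e^-$ cross sections. They kept only the conformal
spin $n=0$, used non-relativistic wave functions and treated the photons as
real. For heavy mesons the first approximation can be removed with the results
of Ref.~\cite{EMP}. Light mesons require a distribution amplitude (DA), and for
them less is known. At $t=0$, where only longitudinal photons contribute, the
amplitude is available in the leading \cite{EPSW} and next-to-leading
\cite{NLO} logarithmic approximations. At $t\neq0$ the virtual photon amplitudes
are known at Born level, with two integrals over momentum fractions done
numerically \cite{PSW,SSW}, and Ref.~\cite{SSW} leaves their BFKL resummation as
an open problem. Dipole model calculations take the $t$-slope as an input
\cite{dipole}. Two works are closest to ours in method. In Ref.~\cite{EFMP} the
impact factors for a real photon and massive quarks were projected on all
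conformal spins, giving an infinite sum of threefold integrals. Munier and
Navelet \cite{MN} found that the $\gamma^*\to\gamma$ vertex contains only
$n=0,\pm2$. Both use a Mellin transform that leads to products of hypergeometric
functions, and we use the same idea. Our new ingredient is an orthogonality
relation for these products, which does the integral over the DA exactly and
terminates the sum over $n$. With it we remove the three approximations of
Ref.~\cite{GS2} for longitudinal light mesons, and solve the problem posed in
Ref.~\cite{SSW} in the leading logarithmic approximation (LLA).

We start from the lepton level. After integration over the lepton azimuths, the
high energy cross section is \cite{Budnev,SSW}
\begin{equation}
\sigma_{e^+e^-\to e^+e^-V_1V_2}=\int\prod_{i=1}^2dy_i\,dQ_i^2\;
\Theta(\hat s-\hat s_{min})\sum_{\lambda_1,\lambda_2}
f^{\lambda_1}(y_1,Q_1^2)\,f^{\lambda_2}(y_2,Q_2^2)
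\int dt\,\frac{d\sigma_{\lambda_1\lambda_2}}{dt}\,.
\label{ee}
\end{equation}
Here $y_i$ are the photon energy fractions, $\hat s=y_1y_2s_{ee}$, and $V_i$
follows the direction of photon $i$. The photon is polarized longitudinally
($\lambda=L$), in the scattering plane ($\parallel$) or normal to it ($\perp$),
with fluxes
\begin{equation}
f^{\parallel}=f^{\perp}=\frac{\alpha_{\rm em}}{4\pi}
\left[\frac{1+(1-y)^2}{yQ^2}-\frac{2m_e^2y}{Q^4}\right],\qquad
f^L=\frac{\alpha_{\rm em}}{\pi}\,\frac{1-y}{yQ^2}\,.
\end{equation}
Tagging or antitagging fixes the range of $Q_i^2$. If a photon is quasi-real, a
cut $|t|>|t|_{min}$ supplies the hard scale.

We take the momentum transfer $q$, with $q^2=|t|$, along the real axis of the
complex transverse plane. The gluon momenta are written as $k=q(1+x)/2$ and
$q-k$, and the quark momentum fraction as $(1+\xi)/2$. The DA is
\begin{equation}
\varphi(\xi)=\tfrac34(1-\xi^2)\sum_{j=0,2,\dots,J}a_j\,C_j^{3/2}(\xi)\,,
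\qquad a_0=1\,,
\end{equation}
with $J$ arbitrary. The asymptotic DA has $J=0$. Up to an overall sign, the
leading twist impact factors for massless quarks [Eqs.~(3.3)--(3.6) of
Ref.~\cite{SSW}, divided by $8\pi^2\delta^{ab}/2N_c$] are
$(2g_V\alpha_s/q)\,[\Phi_\lambda(x)-\Phi_\lambda(1)]$, where
\begin{equation}
\Phi_L=\sqrt\kappa\int_{-1}^1\! d\xi\,\frac{(1-\xi^2)\varphi}{D}\,,\quad
\Phi_\parallel+i\Phi_\perp=\int_{-1}^1\! d\xi\,\frac{\xi\varphi\,(x-\xi)}{D}\,,
\quad D=|x-\xi|^2+\kappa(1-\xi^2)\,.
\label{Phi}
\end{equation}
The $\Phi_\lambda$ are real and even in $x$, and $\kappa=Q^2/|t|$. The coupling
is $g_V=e\,e_Vf_V$, where $f_V$ is the decay constant and
$e_V=1/\sqrt2,\,1/(3\sqrt2),\,-1/3$ for $\rho,\omega,\phi$. We write the
amplitude and the cross section as
\begin{equation}
\frac{\mathcal M_{\lambda_1\lambda_2}}{i\hat s}
=\frac{128\,g_1g_2\alpha_s^2}{9\,t^2}\,\cF_{\lambda_1\lambda_2}\,,\qquad
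\frac{d\sigma_{\lambda_1\lambda_2}}{dt}
=\frac{1024}{81\pi}\,\frac{g_1^2g_2^2\alpha_s^4}{t^4}\,
\cF_{\lambda_1\lambda_2}^2\,,
\label{dsdt}
\end{equation}
so that two-gluon exchange gives
\begin{equation}
\cF^{\rm Born}_{\lambda_1\lambda_2}=\int\frac{d^2x}{|1-x^2|^2}\,
[\Phi^{(1)}_{\lambda_1}(x)-\Phi^{(1)}_{\lambda_1}(1)]\,
[\Phi^{(2)}_{\lambda_2}(x)-\Phi^{(2)}_{\lambda_2}(1)]\,.
\label{Born}
\end{equation}

The BFKL resummation is given by Lipatov's solution \cite{Lipatov}, which we use
in the form of Eqs.~(4.1)--(4.5) of Ref.~\cite{EFMP}. For two impact factors
$\mathcal I_i(k)$ it makes the replacement
\begin{gather}
\int\frac{d^2k\;\mathcal I_1\mathcal I_2}{k^2(q-k)^2}\;\to\;
\frac1{(2\pi)^2}\sum_n\int_{-\infty}^\infty d\nu\,w_n\,e^{\chi_nz}\,I_1I_2^*\,,
\qquad I_i=\int\frac{d^2k}{(2\pi)^2}\,\mathcal I_i\,\tilde E\,,
\label{Lip}\\
w_n=\frac{\nu^2+n^2/4}{[\nu^2+(n-1)^2/4][\nu^2+(n+1)^2/4]}\,,\qquad
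\chi_n=4\,\re\Big[\psi(1)-\psi\Big(\frac{1+|n|}2+i\nu\Big)\Big].\nonumber
\end{gather}
Here $z=(3\alpha_s/2\pi)\ln(\hat s/\Lambda^2)$, the scale $\Lambda$ is not fixed
in the LLA, and $\tilde E(k)$ is the Fourier transform of the eigenfunction
\[
E=\Big(\frac{\rho_{12}}{\rho_1\rho_2}\Big)^{\ell+1}
\Big(\frac{\bar\rho_{12}}{\bar\rho_1\bar\rho_2}\Big)^{\tl+1},\qquad
\ell=-\frac12+\frac n2+i\nu\,,\qquad \tl=-\frac12-\frac n2+i\nu\,.
\]
Only even $n$ contribute, because $\Phi_\lambda$ is even. In the derivations we
take $\nu\ne0$.

Our result is expressed through the Legendre (Ferrers) functions $P_\ell^\mu$
\cite{DLMF}. Repeated use of
\begin{equation}
(2\ell+1)\,\xi P_\ell^\mu=(\ell-\mu+1)P_{\ell+1}^\mu+(\ell+\mu)P_{\ell-1}^\mu
\label{rec}
\end{equation}
gives, for any even polynomial $p$, a finite expansion
$p(\xi)P^\mu_\ell=\sum_kp_k(\mu)P^\mu_{\ell-k}$ with $k$ even and
$|k|\le\deg p$. For even $n\ge0$ we define
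\begin{equation}
\langle p\rangle_n(\mu)=(-1)^{n/2}\,\frac{2i\nu}{2i\nu-n}\;
\frac{(\mu+\frac12+i\nu)_{n/2}\,(\mu+\frac12-i\nu)_{n/2}}{(\mu+\tl+1)_n}\;
p_n(\mu)\,,
\label{bracket}
\end{equation}
where $(a)_k=\Gamma(a+k)/\Gamma(a)$. Every sequence of steps from $\ell$ to
$\ell-n=\tl$ includes each of the $n$ downward steps between them, so $p_n$ is
divisible by $(\mu+\tl+1)_n$. Hence $\langle p\rangle_n$ is a polynomial in
$\mu$, and it vanishes for $n>\deg p$. We shall prove that
\begin{equation}
\cF_{\lambda_1\lambda_2}=\frac14\sum_{n=0,2,\dots}^{\min(J_1,J_2)+2}
(2-\delta_{n0})\int_{-\infty}^\infty d\nu\;w_n\,e^{\chi_nz}\,
c^{\lambda_1}_{n}(\nu,\kappa_1)\,c^{\lambda_2}_{n}(\nu,\kappa_2)\,,
\label{main}
\end{equation}
except when exactly one photon has $\lambda=\perp$, in which case $\cF=0$. The
couplings are
\begin{equation}
c^L_n=\frac{\theta^2}{\sqrt\kappa}\,\langle\varphi\rangle_n\,\cK\,,\qquad
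c^\parallel_n=\frac\theta2\,\big\langle(\xi\varphi)'-2\theta\,\xi\Pi'
\big\rangle_n\,\cK\,,\qquad
c^\perp_n=n\nu\,\theta\,\langle\Pi\rangle_n\,\cK\,.
\label{c}
\end{equation}
In these formulas $\theta=\kappa\,d/d\kappa$ acts on $\cK$ only, the brackets
are evaluated at $\mu=\theta$, $\Pi$ is a primitive of the polynomial
$\xi\varphi/(1-\xi^2)$, and $\cK$ is the conical function
\begin{equation}
\cK(\nu,\kappa)=\frac{2\pi^2\sinh\pi\nu}{\nu\cosh^2\pi\nu}\;
P_{-1/2+i\nu}(2\kappa-1)\,.
\label{K}
\end{equation}
For the Gegenbauer component $j$, all three polynomials in Eq.~(\ref{c}) have
degree $j+2$ in $\xi$. This gives the selection rule
\begin{equation}
|n|\le j+2\qquad\text{for all } t,\ Q^2 \text{ and } \lambda\,.
\label{rule}
\end{equation}
The limit is attained, since $p_n\neq0$ when $n=\deg p$.

The first step of the proof is to write the eigenfunctions in momentum space
(see Ref.~\cite{BBCV} for a hypergeometric form). For complex $x$, let
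\begin{equation}
W^\mu(x)=P_\ell^\mu(x)\,P_{\tl}^{-\mu}(-\bar x)
+P_\ell^\mu(-x)\,P_{\tl}^{-\mu}(\bar x)\,.
\end{equation}
We use the connection formula \cite{DLMF}
\begin{equation}
P_\ell^{-\mu}(-x)=\frac{\sin\pi\ell}{\sin\pi\mu}P_\ell^{-\mu}(x)
+\beta_\ell(\mu)P_\ell^\mu(x)\,,\qquad
\beta_\ell(\mu)=\frac{\pi}{\sin\pi\mu\;\Gamma(\mu-\ell)\Gamma(\mu+\ell+1)}\,.
\label{conn}
\end{equation}
As $\sin\pi\ell=\sin\pi\tl$, the mixed terms in $W^\mu$ cancel and
\begin{equation}
W^\mu=\beta_{\tl}(\mu)\,P_\ell^\mu(x)P_{\tl}^\mu(\bar x)
+\beta_\ell(-\mu)\,P_\ell^{-\mu}(x)P_{\tl}^{-\mu}(\bar x)\,.
\label{W2}
\end{equation}
Near $x=1$ we have $P_\ell^\mu\simeq[2/(1-x)]^{\mu/2}/\Gamma(1-\mu)$, so the two
terms are $|1-x|^{\mp\mu}$ times regular functions. Thus $W^\mu$ is
single-valued around $x=1$ and, being even, around $x=-1$. The function $W^0$ is
real, behaves as $(\sin\pi\ell/\pi)\ln|1\mp x|^2$ at $x=\pm1$, and is $O(1/|x|)$
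at infinity. Therefore the distribution
\begin{equation}
\cE_{n\nu}=\frac{\partial\bar\partial W^0}{\sin\pi\ell}
\end{equation}
consists of $\delta^2(x-1)+\delta^2(x+1)$ plus a function that is
$O(1/|1\mp x|)$ at $x=\pm1$ and $O(|x|^{-3})$ at infinity. Its integral is zero.
Since $(1-x^2)\partial W^0$ is bounded at $\pm1$, Legendre's equation holds for
$W^0$ as a distribution. Applying $\partial\bar\partial$ to it gives
\begin{equation}
\partial^2[(1-x^2)\cE]+\ell(\ell+1)\cE=0\,,\qquad
\bar\partial^2[(1-\bar x^2)\cE]+\tl(\tl+1)\cE=0\,.
\label{cas}
\end{equation}

These are the Fourier transforms of the Casimir equation
$\rho_{12}^2\partial_1\partial_2E=-\ell(\ell+1)E$ and of its antiholomorphic
partner, up to an irrelevant relabeling $n\to-n$. They are hypergeometric
equations with irreducible monodromy. By Schur's lemma, their common
single-valued solution away from $x=\pm1$ is unique up to a factor. No solution
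is supported at $x=\pm1$: the first equation raises the order of any
$\partial$-derivative of a delta function, and multiplies the remaining terms by
$\ell(\ell+1)$. Hence $\tilde E\propto\cE$. The constant is fixed by the delta
function terms, which arise from the limits $\rho_1\to\infty$ or
$\rho_2\to\infty$. There $E$ is a pure power, whose Fourier transform has
modulus $2\pi/q$, as in the Mueller--Tang vertex \cite{MT}. So
$I_i=(2\pi/q)\int d^2x\,\mathcal I_i\,\cE$, up to a phase that cancels in
Eq.~(\ref{Lip}). This gives the prefactor in Eq.~(\ref{main}), with
\begin{equation}
c_n^\lambda=\int d^2x\;\Phi_\lambda(x)\,\cE_{n\nu}(x)\,.
\label{cdef}
\end{equation}
The constant $\Phi_\lambda(1)$ has dropped out because $\cE$ integrates to zero.
Finally, $\cE_{-n,\nu}(x)=\cE_{n\nu}(\bar x)$, and under $x\to\bar x$ only
$\Phi_\perp$ changes sign. This accounts for the factor $2-\delta_{n0}$ and for
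the vanishing amplitudes.

The second step is the convolution of $\cE$ with a power. For complex
$\xi\neq\pm1$ and $-\frac12<\re\mu<1$ we claim that
\begin{gather}
R^\mu(\xi)\equiv\int d^2x\,|x-\xi|^{-2\mu}\,\cE(x)
=\frac{\Gamma(1-\mu)}{\Gamma(\mu)}\,|1-\xi^2|^{-\mu}\,Z^\mu(\xi)\,,
\label{R}\\
Z^\mu=\Gamma(\mu-\tl)\,\Gamma(\mu+\tl+1)\,W^\mu\,.\nonumber
\end{gather}
The integral converges and is analytic in this strip. Its kernel obeys
\[
\big[(1-\xi^2)\partial_\xi^2-2(\mu+1)\xi\,\partial_\xi-\mu(\mu+1)\big]
|x-\xi|^{-2\mu}=(1-x^2)\,\partial_x^2\,|x-\xi|^{-2\mu}\,.
\]
Integrating by parts and using Eq.~(\ref{cas}), we find
\[
\big[(1-\xi^2)\partial_\xi^2-2(\mu+1)\xi\,\partial_\xi
+\ell(\ell+1)-\mu(\mu+1)\big]R^\mu=0\,,
\]
together with the same equation in $\bar\xi$ and $\tl$. The solutions are
$(1-\xi^2)^{-\mu/2}$ times Legendre functions of order $\mu$. The monodromy is
irreducible for generic $\mu$, so the single-valued function $R^\mu$ is a
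multiple of $|1-\xi^2|^{-\mu}W^\mu$. To fix the multiple, take $0<\re\mu<1$ and
$\xi\to1$. The delta function in $\cE$ gives $R^\mu\simeq|1-\xi|^{-2\mu}$, and
the rest of $\cE$ gives less singular terms. By Eq.~(\ref{W2}), the right-hand
side of Eq.~(\ref{R}) has the same behavior with coefficient
$\pi/[\sin\pi\mu\,\Gamma(\mu)\Gamma(1-\mu)]=1$. Analytic continuation in $\mu$
completes the proof of Eq.~(\ref{R}).

The third step is the orthogonality relation. The functions $u=P_\ell^\mu(\xi)$
and $v=P_{\ell'}^{-\mu}(-\xi)$ solve Legendre equations with the same $\mu^2$.
Hence $[\ell(\ell+1)-\ell'(\ell'+1)]\,uv$ is the derivative of
$(1-\xi^2)(uv'-u'v)$. For $|\re\mu|<1$, Eq.~(\ref{conn}) shows that this
Wronskian tends to $-(2/\pi)\sin\pi\ell'$ at $\xi=1$ and to
$-(2/\pi)\sin\pi\ell$ at $\xi=-1$. Therefore
\begin{equation}
\int_{-1}^1d\xi\,P_\ell^\mu(\xi)\,P_{\ell'}^{-\mu}(-\xi)
=\frac2\pi\,\frac{\sin\pi\ell-\sin\pi\ell'}{(\ell-\ell')(\ell+\ell'+1)}\,.
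\label{orth}
\end{equation}
This vanishes when $\ell-\ell'$ is a non-zero even integer, and it equals
$2\cos\pi\ell/(2\ell+1)$ at $\ell'=\ell$. In the integral of an even polynomial
$p$ against $W^\mu$ the two terms of $W^\mu$ contribute equally, and only the
coefficient $p_n$ survives. With $\cos\pi\tl=i(-1)^{n/2}\sinh\pi\nu$ we obtain
\begin{equation}
\int_{-1}^1d\xi\,p\,Z^\mu=G(\mu)\,\langle p\rangle_n(\mu)\,,\qquad
G(\mu)=\frac{2\sinh\pi\nu}{\nu}\,
\Gamma(\mu+\tfrac12+i\nu)\,\Gamma(\mu+\tfrac12-i\nu)\,.
\label{mom}
\end{equation}

We can now evaluate Eq.~(\ref{cdef}). We insert
\begin{equation}
\frac1D=\int\frac{d\mu}{2\pi i}\,\Gamma(\mu)\Gamma(1-\mu)\,
|x-\xi|^{-2\mu}\,[\kappa(1-\xi^2)]^{\mu-1}
\label{MB}
\end{equation}
along a vertical line with $\frac12<\re\mu<1$. The integrals over $\mu$, $x$ and
$\xi$ converge absolutely, since $\varphi$ vanishes at the end points. The
essential point is that the power $(1-\xi^2)^\mu$ in Eq.~(\ref{MB}) cancels the
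one in Eq.~(\ref{R}), which leaves a polynomial weight. A quark mass would spoil
this cancellation. For a longitudinal photon we get at once
\begin{equation}
c_n^L=\frac1{\sqrt\kappa}\int\frac{d\mu}{2\pi i}\,\kappa^\mu\,
\Gamma^2(1-\mu)\,G(\mu)\,\langle\varphi\rangle_n(\mu)\,,
\label{cL}
\end{equation}
and the contour can be moved to $-\frac12<\re\mu<0$. For a transverse photon with
polarization vector $\epsilon$ we shift $\mu\to\mu+1$ in Eq.~(\ref{MB}), which
brings the contour to the same strip. We then use
$\epsilon\cdot(x-\xi)\,|x-\xi|^{-2\mu-2}
=(2\mu)^{-1}\epsilon\cdot\nabla_\xi|x-\xi|^{-2\mu}$ to find
\begin{equation}
c_n^\epsilon=\frac12\int\frac{d\mu}{2\pi i}\,\kappa^\mu\,
\Gamma(-\mu)\Gamma(1-\mu)\int_{-1}^1d\xi\;\xi\varphi\,(1-\xi^2)^\mu\,
\epsilon\cdot\nabla\big[|1-\xi^2|^{-\mu}Z^\mu\big]\,.
\label{cT}
\end{equation}
For $\lambda=\parallel$, an integration by parts turns the inner integral into
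$\int d\xi\,[2\mu\xi\Pi'-(\xi\varphi)']Z^\mu$. For $\lambda=\perp$ the derivative
is $\partial_\perp=i(\partial-\bar\partial)$, and on the real axis it acts only
on $Z^\mu$. The difference of the two Legendre equations obeyed by $Z^\mu$ gives
\[
\frac{d}{d\xi}\big[(1-\xi^2)\,\partial_\perp Z^\mu\big]=2n\nu\,Z^\mu\,,
\]
so the inner integral is
$\int d\xi\,\Pi'(1-\xi^2)\partial_\perp Z^\mu=-2n\nu\int d\xi\,\Pi Z^\mu$. In both
cases the boundary terms vanish as $(1-\xi^2)^{1-|\re\mu|}$, by Eq.~(\ref{W2}).
It remains to apply Eq.~(\ref{mom}), $\Gamma(1-\mu)=-\mu\Gamma(-\mu)$ and Barnes'
integral
\begin{equation}
\int\frac{d\mu}{2\pi i}\,\kappa^\mu\,\Gamma^2(-\mu)\Gamma(\mu+a)\Gamma(\mu+b)
=\frac{\Gamma^2(a)\Gamma^2(b)}{\Gamma(a+b)}\;{}_2F_1(a,b;a+b;1-\kappa)\,.
\label{Barnes}
\end{equation}
It gives $\int\frac{d\mu}{2\pi i}\kappa^\mu\Gamma^2(-\mu)G(\mu)=\cK$, and each
power of $\mu$ becomes a power of $\theta$. This proves
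Eqs.~(\ref{main})--(\ref{rule}).

For the asymptotic DA only $n=0,\pm2$ are present. Equation~(\ref{bracket}) gives
$\langle1\rangle_n=\delta_{n0}$ and
\[
\langle\xi^2\rangle_0=\frac{\mu^2+\nu^2+3/4}{2(1+\nu^2)}\,,\qquad
\langle\xi^2\rangle_2=\frac{\Delta}{4(1+\nu^2)}\,,\qquad
\Delta=(\mu+\tfrac12)^2+\nu^2\,.
\]
Using also $\langle(3+2\mu)\xi^2-1\rangle_0=(1+2\mu)\Delta/[2(1+\nu^2)]$ and the
hypergeometric equation $\theta^2\cK=\kappa\Delta\cK$, we obtain
Table~\ref{tab}. It is written in terms of $H=3\Delta\cK/[32(1+\nu^2)]$, which
by Eq.~(\ref{Barnes}) is
\begin{equation}
H=\frac r2\,\big|\Gamma(\tfrac32+i\nu)\big|^2\,
{}_2F_1(\tfrac32+i\nu,\tfrac32-i\nu;3;1-\kappa)\,,\qquad
r=\frac{3\pi}{16}\,\frac{\tanh\pi\nu}{\nu}\,\frac{\nu^2+1/4}{\nu^2+1}\,.
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||c|c|c||c|c||}
\hline\hline
 & \multicolumn{2}{c||}{Any $\kappa=Q^2/|t|$} & \multicolumn{2}{c||}{$Q^2=0$}\\
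\hline
 & $n=0$ & $n=2$ & $n=0$ & $n=2$\\
\hline
$c^L_n$ & $4\sqrt\kappa\,(\frac14+\nu^2-2\theta-\theta^2)H$
 & $-2\kappa^{-1/2}\,\theta^2H$ & $0$ & $0$\\
\hline
$c^\parallel_n$ & $-2\theta(1+2\theta)H$ & $-\theta(3+2\theta)H$ & $2r$ & $3r$\\
\hline
$c^\perp_n$ & $0$ & $2\nu\,\theta H$ & $0$ & $-2\nu r$\\
\hline\hline
\end{tabular}
\caption{Couplings of the $\gamma^*\to V_L$ transition to the BFKL Pomeron for
the asymptotic DA. All couplings with $|n|>2$ vanish.}
\label{tab}
\end{table}

For real photons the couplings are elementary for every $j$. The limit
$\kappa\to0$ can be taken inside Eq.~(\ref{cdef}), because
$|\Phi_{\parallel,\perp}|\le\int d\xi\,|\xi\varphi|/|x-\xi|$. In this limit
$-\theta\cK\to2\pi\tanh(\pi\nu)/\nu$ and the higher powers of $\theta$ give zero,
so only the brackets at $\mu=0$ are needed. For Legendre polynomials they follow
from Adams' formula \cite{WW},
\[
P_lP_\ell=\sum_{k=0}^l\frac{b_{l-k}\,b_k\,b_{\ell-k}}{b_{\ell+l-k}}\,
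\frac{2\ell+2l-4k+1}{2\ell+2l-2k+1}\,P_{\ell+l-2k}\,,\qquad
b_k=\frac{\Gamma(k+\frac12)}{\sqrt\pi\,\Gamma(k+1)}\,.
\]
It holds for complex $\ell$, since the coefficients generated by
Eq.~(\ref{rec}) are rational in $\ell$. The term $k=(l+n)/2$ gives, for even
$l\ge n$,
\begin{equation}
m_l\equiv\frac{2\pi\tanh\pi\nu}{\nu}\,\langle P_l\rangle_n(0)
=\frac{2\pi\tanh\pi\nu}{\nu}\;b_{(l-n)/2}\,b_{(l+n)/2}
\prod_{k=1}^{l/2}\frac{\nu^2+(k-\frac12)^2}{\nu^2+k^2}\,,
\end{equation}
while $m_l=0$ for $l<n$. With $C_j^{3/2}=P'_{j+1}$, the component $j$ of both
$(\xi\varphi)'$ and $\Pi$ is a combination of $P_j$ and $P_{j+2}$. The result is
\begin{align}
c_n^\parallel&=\frac38\sum_ja_j\,\frac{(j+1)(j+2)}{2j+3}\,
\big[(j+3)\,m_{j+2}+j\,m_j\big]\,,\nonumber\\
c_n^\perp&=-\frac{3n\nu}4\sum_ja_j\,
\frac{(j+1)\,m_{j+2}+(j+2)\,m_j}{2j+3}\,.
\label{real}
\end{align}
For two real photons and asymptotic DAs we write
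$\cF_{\lambda\lambda}=(9\pi^2/256)A_\lambda$. The unpolarized cross section is
\begin{equation}
\frac{d\sigma(\gamma\gamma\to V_1V_2)}{dt}
=\frac{\pi^3}{256}\,\frac{g_1^2g_2^2\alpha_s^4}{t^4}\,
\big[A_\parallel^2(z)+A_\perp^2(z)\big]\,,
\label{realxs}
\end{equation}
where $A_\parallel=A_0+A_2$ and
\begin{align}
A_0&=\int_{-\infty}^\infty d\nu\,\frac{\tanh^2\pi\nu}{(1+\nu^2)^2}\,
e^{\chi_0z}\,,\nonumber\\
\begin{pmatrix}A_2\\A_\perp\end{pmatrix}
&=\int_{-\infty}^\infty d\nu\,\frac{\tanh^2\pi\nu}{1+\nu^2}\,
\frac{1+4\nu^2}{9+4\nu^2}\begin{pmatrix}9/(2\nu^2)\\2\end{pmatrix}
e^{\chi_2z}\,.
\label{A}
\end{align}

These results can be checked in three independent ways. The first check is that
at $z=0$ the spins $0$ and $\pm2$ alone must reproduce Eq.~(\ref{Born}). Partial
fractions and
\[
\int_{-\infty}^\infty d\nu\,\frac{\tanh^2\pi\nu}{\nu^2+a^2}
=\frac2{\pi a}\big[\psi'(\tfrac12)-\psi'(\tfrac12+a)\big]
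\]
give
\begin{equation}
A_0(0)=\frac{20-14\zeta(3)}\pi\,,\qquad
A_\parallel(0)=\frac{112}{3\pi}-\frac{64\pi}{45}\,,\qquad
A_\perp(0)=\frac{64\pi}{45}-\frac{16}{3\pi}\,.
\label{Azero}
\end{equation}
On the other hand, at $\kappa=0$ the subtracted combination
$\Phi_\parallel-i\Phi_\perp$ equals $\frac34(1-x^2)\int d\xi\,\xi/(x-\xi)$. With
$x=\coth y$ it becomes $-\frac32(y\coth y-1)/\sinh^2y$, which is holomorphic in
the strip $|\im y|<\pi/2$, and $d^2x/|1-x^2|^2=d^2y$. Direct integration of
Eq.~(\ref{Born}) then yields
\begin{align*}
\cF_{\parallel\parallel}+\cF_{\perp\perp}
&=-\frac{9\pi}8\int_{-1}^1\!\int_{-1}^1d\xi\,d\xi'\,\xi\xi'\ln|\xi-\xi'|
=\frac{9\pi}8\,,\\
\cF_{\parallel\parallel}-\cF_{\perp\perp}
&=\frac{9\pi}4\int_{-\infty}^\infty dy\,\frac{(y\coth y-1)^2}{\sinh^4y}
=\frac{3\pi}2-\frac{\pi^3}{10}\,.
\end{align*}
Both values agree with Eq.~(\ref{Azero}).

The second check is the limit $t\to0$. Only $c_0^L$ survives, and it is governed
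by the poles of Eq.~(\ref{Barnes}) at $\mu=-\frac32\pm i\nu$. The terms
proportional to $(\kappa_1\kappa_2)^{\pm i\nu}$ oscillate and drop out of the
$\nu$ integral, leaving
\begin{equation}
\frac{\mathcal M_{LL}}{i\hat s}=\frac{4\pi^3g_1g_2\alpha_s^2}{Q_1^2Q_2^2}
\int_{-\infty}^\infty d\nu\,
\frac{(\nu^2+\frac14)\sinh\pi\nu}{\nu(1+\nu^2)\cosh^3\pi\nu}
\left(\frac{Q_1^2}{Q_2^2}\right)^{i\nu}e^{\chi_0z}\,.
\end{equation}
This is Eq.~(13) of Ref.~\cite{EPSW}, including the normalization.

The third check concerns a non-relativistic meson of mass $M$ and a transverse
photon. In this case $\Phi=-(M/q)/(|x|^2+1/\tau)$ with $\tau=|t|/(M^2+Q^2)$, and
Eq.~(\ref{R}) at $\xi=0$ gives
\begin{equation}
c_n^{\rm NR}=-\frac Mq\int\frac{d\mu}{2\pi i}\,4^\mu\tau^{1-\mu}\,
\Gamma^2(1-\mu)\,
\frac{\Gamma\big(\frac{\mu+\tl+1}2\big)\,\Gamma\big(\frac{\mu-\tl}2\big)}
{\Gamma\big(\frac{2+\ell-\mu}2\big)\,\Gamma\big(\frac{1-\ell-\mu}2\big)}\,,
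\label{NR}
\end{equation}
with $0<\re\mu<1$. This is the projection of Ref.~\cite{EMP}. For $n=0$ and
$\mu=\frac12-u$ it reproduces the impact factor of Ref.~\cite{GS2}. Using
Eq.~(\ref{NR}) for one of the mesons in Eq.~(\ref{main}) gives mixed channels
such as $\rho_LJ/\Psi$. There too the sum over $n$ terminates, because the rule
(\ref{rule}) is a property of the light meson vertex alone.

We now turn to the energy dependence, for real photons and asymptotic DAs.
Equation~(\ref{Azero}) gives $A_0(0)\approx1.01$, $A_2(0)\approx6.41$ and
$A_\perp(0)\approx2.77$. The truncation to $n=0$ thus retains less than $2\%$ of
the Born cross section. The rest involves $n=\pm2$, and these terms decrease
with energy because $\chi_2\le8\ln2-8<0$. Photons polarized normal to the
scattering plane do not couple to $n=0$ at all, so they isolate this falling
component. As a result, the resummation at first lowers the unpolarized cross
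section:
\begin{equation}
\frac{d\sigma}{dt}\bigg|_{\rm BFKL}<\frac{d\sigma}{dt}\bigg|_{\rm Born}
\qquad\text{for}\quad0<z\le0.7\,.
\label{below}
\end{equation}
To prove this, note that the series for $\psi$ gives
$\chi_0\le8\ln2-32\nu^2/(1+4\nu^2)$. Moreover, $\coth^2y\ge y^{-2}+\frac23$ gives
$\tanh^2\pi\nu\le\pi^2\nu^2/(1+4\nu^2)$. With $2\nu=\tan\vartheta$ we have
$d\nu/(1+\nu^2)^2=8\cos^2\vartheta\,d\vartheta/(1+3\cos^2\vartheta)^2
\le\frac23d\vartheta$, and hence
\[
A_0(z)\le\frac{\pi^2}6\,2^{8z}\int_{-\pi/2}^{\pi/2}d\vartheta\,
\sin^2\vartheta\;e^{-8z\sin^2\vartheta}
=\frac{\pi^3}{12}\,2^{8z}e^{-4z}\big[I_0(4z)-I_1(4z)\big]\,,
\]
where $I_0$ and $I_1$ are modified Bessel functions. At $z=0.7$ the values
$I_0(2.8)=4.1573$ and $I_1(2.8)=3.3011$ give $A_0<6.53$, while
$e^{\chi_2z}<0.18$. Therefore $A_\parallel<7.69$ and $A_\perp<0.51$, so that
$A_\parallel^2+A_\perp^2<59.4$. The value at $z=0$ exceeds $62.6$. The
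$A_\lambda$ are positive and convex in $z$, so $A_\parallel^2+A_\perp^2$ is
convex, and Eq.~(\ref{below}) follows.

For $\alpha_s=0.2$ the range (\ref{below}) extends to
$\sqrt{\hat s}=39\Lambda$. With $\Lambda^2=|t|=4$ GeV$^2$ this is $78$ GeV, well
above the threshold of $20$ GeV adopted in Ref.~\cite{GS2}. The enhancement over
two-gluon exchange that was found there with the non-relativistic vertex
therefore cannot be carried over to longitudinal mesons at these energies. The
usual growth sets in later. For $z\to\infty$, and any DA and virtualities, the
region $n=0$, $\nu\approx0$ of Eq.~(\ref{main}) gives
\begin{equation}
\cF_{\lambda_1\lambda_2}\simeq2\sqrt\pi\;c_0^{\lambda_1}(0,\kappa_1)\,
c_0^{\lambda_2}(0,\kappa_2)\,\frac{2^{8z}}{[28\zeta(3)z]^{3/2}}\,,
\end{equation}
whenever these two couplings are non-zero.

Finally, we return to the collider cross section. If $\Lambda$ is independent of
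$t$, as in Ref.~\cite{GS2}, the integral of Eq.~(\ref{realxs}) is
\begin{equation}
\sigma_{\gamma\gamma\to V_1V_2}(\hat s)=\frac{\pi^3}{768}\,
\frac{g_1^2g_2^2\alpha_s^4}{|t|_{min}^3}\,
\big[A_\parallel^2(z)+A_\perp^2(z)\big]\,.
\end{equation}
All six light meson channels then share one energy dependence. For
$\rho_L\rho_L$ with $f_\rho=216$ MeV and $\alpha_s=0.2$, the Born value is
$7.2\,(1\,\mathrm{GeV}^2/|t|_{min})^3$ pb. This formula applies when
$Q_i^2\ll|t|$. Antitagging at $30$ mrad and $\sqrt{s_{ee}}=500$ GeV admits
virtualities up to about $56$ GeV$^2$, and that region, like tagged events, is
covered by Eqs.~(\ref{ee}), (\ref{dsdt}) and (\ref{main}). We have not carried
out the remaining numerical integrations, and so we quote no event rates. Our
results share the uncertainties of the LLA in $\alpha_s$ and $\Lambda$. They also
omit transversely polarized light mesons, which are power suppressed but
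important for quasi-real photons at moderate $|t|$ \cite{IKSS,EFMP}. The mesons'
decay distributions allow the two polarizations to be separated.

In summary, we have obtained the complete leading logarithmic, leading twist
amplitude for the production of two longitudinal light vector mesons, for all
values of $t$, $Q_1^2$ and $Q_2^2$. The conformal spin of the Pomeron is bounded
by the Gegenbauer order of the DA, and the amplitude reduces to finitely many
integrals over $\nu$, at most two for the asymptotic DA. For real photons the spins $\pm2$ control the process at low
rapidity and can be isolated with linear polarization, which gives direct access
to a subleading trajectory of the BFKL Pomeron.

\end{document}
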